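\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ctw}{\mathrm{ctw}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}
\newcommand{\rds}{$r$DS}
\newcommand{\crds}{$r$CDS}

\begin{document}

\title{Optimality of dynamic programming for $r$-domination\\ from constant to almost linear radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borradaile and Le solved $r$-dominating set in $(2r+1)^\tw n^{O(1)}$ time and connected $r$-dominating set in randomized $(2r+2)^\tw n^{O(1)}$ time. They gave conditional lower bounds for small $r$ and asked whether faster algorithms exist when $r$ is a power of $n$. We show that for every radius $r\le n^{1-\Omega(1)}$, $r$-dominating set at pathwidth $\pw$ is equivalent to SAT at pathwidth $\pw\log_2(2r+1)$. The reductions in both directions lose only polynomial factors, and the hardness holds for the cutwidth of planar graphs of bounded degree. We prove equally precise hardness, with base $2r+2$, for connected $r$-dominating set in general graphs. For unbounded $r$ in this range, we show that a $(2r+1)^{(1-\epsilon)\tw}n^{O(1)}$-time algorithm for $r$-dominating set exists if and only if the treewidth version of SETH fails.
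\end{abstract}

\section{Introduction}

For many NP-hard problems, the best dynamic program over a tree decomposition\footnote{Width parameters and conventions are collected in Appendix~\ref{app:notation}.} is matched by a conditional lower bound. Lokshtanov, Marx and Saurabh proved this for the $3^\tw$ dependence of dominating set~\cite{LMS}, and Cygan et al.\ for the $4^\tw$ dependence of connected dominating set~\cite{CNP}. Both assumed the Strong Exponential Time Hypothesis (SETH). Preprints announced in October 2026 refute SETH in its form with bounded clause size; see~\cite{LV} for an account. A weaker hypothesis that survives is the \emph{$\pw$-SETH} of Lampis~\cite{Lampis}: for no $\epsilon>0$ can SAT be solved in $2^{(1-\epsilon)k}m^{O(1)}$ time on formulas of size $m$ given with a path decomposition of width $k$. The \emph{$\tw$-SETH}~\cite{IY,Lampis2} is the same statement for tree decompositions, and is implied by the $\pw$-SETH. Lower bounds can be \emph{equivalent} to these hypotheses, in which case a refutation would turn them into algorithms.

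\subsection{Extension to large radii}

In $r$-dominating set (\rds) we are given an unweighted graph and a budget $B$, and we ask for at most $B$ vertices whose balls of radius $r$ cover the graph. In connected $r$-dominating set (\crds) these vertices must also induce a connected subgraph. Borradaile and Le~\cite{BL} gave algorithms with dependence $(2r+1)^\tw$ and $(2r+2)^\tw$, the second one randomized. They stated lower bounds for $r=n^{o(1)}$ and left open whether the running time can be improved for $r=n^c$.

The strongest later results are these. For each fixed $r$, Lampis~\cite{Lampis} showed that \rds\ has a $(2r+1-\epsilon)^\pw n^{O(1)}$-time algorithm for some $\epsilon>0$ if and only if the $\pw$-SETH fails. For $r=1$, van Geffen et al.~\cite{GJKM} extended the SETH bound to the cutwidth $\ctw$ of planar graphs. Hartmann and Marx~\cite{HM} treated subdivided graphs and continuous versions. When $r$ is part of the input, Katsikarelis, Lampis and Paschos~\cite{KLP} proved W[1]-hardness and excluded $n^{o(\tw)}$ time under ETH, and Feldmann and Marx~\cite{FM} proved W[1]-hardness for the pathwidth of edge-weighted planar graphs. These last two results do not determine the constant in the exponent.

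We determine that constant for all $r\le n^{1-\gamma}$, where $\gamma>0$ is any constant. In the table, $\Leftrightarrow$ marks a lower bound that is equivalent to its hypothesis, and polynomial factors are omitted.

\begin{center}\small
\begin{tabular}{r|c|c|c|c}
 & Time excluded & Radius & Hypothesis & Reference\\ \hline
\rds & $(2r+1)^{(1-\epsilon)\pw}$ & fixed & $\Leftrightarrow\pw$-SETH & \cite{Lampis}\\
planar \rds & $3^{(1-\epsilon)\ctw}$ & $r=1$ & SETH & \cite{GJKM}\\
\crds & $((2-\epsilon)r+2)^{\pw}$ & small & SETH & \cite{BL}\\ \hline
planar \rds & $(2r+1)^{(1-\epsilon)\ctw}$ & $r\le n^{1-\gamma}$ & $\Leftrightarrow\pw$-SETH & Corollary~\ref{cor:main}(a)\\
\rds & $(2r+1)^{(1-\epsilon)\tw}$ & $\omega(1)\le r\le n^{1-\gamma}$ & $\Leftrightarrow\tw$-SETH & Corollary~\ref{cor:main}(b)\\
\crds & $(2r+2)^{(1-\epsilon)\pw}$ & $r\le n^{1-\gamma}$ & $\pw$-SETH & Corollary~\ref{cor:main}(c)
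\end{tabular}
\end{center}

Throughout, $\phi$ is a CNF formula given with a decomposition of width $k$, and $m\ge2$ is their total size. The constants hidden in Theorems~\ref{thm:planar}--\ref{thm:conn} are absolute; in particular, they do not depend on $r$.

\paragraph{Reductions to and from $r$-dominating set}
Our main theorem preserves the size of the dynamic programming table up to a polynomial factor, using a graph whose size is nearly linear in $r$. It is proved in Section~\ref{sec:ds}.

\begin{theorem}\label{thm:planar}
Given $\phi$ with a path decomposition and any $r\ge1$, one can compute in $r\,(m\log 2r)^{O(1)}$ time an equivalent instance of \rds\ on a planar graph of bounded degree, with a layout of cutwidth $\ctw$ such that
\[(2r+1)^{\ctw}\le 2^k\,(rm)^{O(1)}.\]
\end{theorem}

\noindent The converse is easier and is proved in Appendix~\ref{app:alg}.

\begin{theorem}\label{thm:converse}
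Given an $n$-vertex instance of \rds\ with a path decomposition of width $\pw$, one can compute in $n^{O(1)}$ time an equivalent formula with a path decomposition of width $k$ such that $2^k\le(2r+1)^\pw n^{O(1)}$.
\end{theorem}

\noindent For tree decompositions we lose a constant factor in the base.

\begin{theorem}\label{thm:tree}
(a) Given $\phi$ with a tree decomposition and any $r\ge1$, one can compute in $r\,(m\log 2r)^{O(1)}$ time an equivalent instance of \rds\ with a tree decomposition such that $(r+1)^\tw\le2^k(rm)^{O(1)}$.
(b) Given an instance of \rds\ with a tree decomposition of width $\tw$, one can compute in $n^{O(1)}$ time an equivalent formula with a tree decomposition such that $2^k\le(16r+16)^\tw n^{O(1)}$.
\end{theorem}

\paragraph{A reduction to connected $r$-dominating set}
Section~\ref{sec:cds} obtains the larger base for the connected problem by a different construction.

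\begin{theorem}\label{thm:conn}
Given $\phi$ with a path decomposition and any $r\ge1$, one can compute in $r\,(m\log 2r)^{O(1)}$ time an equivalent instance of \crds\ with a path decomposition such that $(2r+2)^\pw\le2^k(rm)^{O(1)}$.
\end{theorem}

\paragraph{Consequences for running times}

\begin{corollary}\label{cor:main}
Fix $\gamma>0$ and a positive integer function $r=r(n)=O(n^{1-\gamma})$ computable in $n^{O(1)}$ time. Consider \rds\ and \crds\ with radius $r(n)$ on $n$-vertex graphs. The following hold, with polynomial factors omitted.
\begin{enumerate}[label=(\alph*),noitemsep]
\item For each $0<\epsilon<1$, these are equivalent: SAT is solvable in $2^{(1-\epsilon)k}$ time on path decompositions; \rds\ is solvable in $(2r+1)^{(1-\epsilon)\pw}$ time; \rds\ is solvable in $(2r+1)^{(1-\epsilon)\ctw}$ time on planar graphs of bounded degree.
\item If $r(n)\to\infty$, then \rds\ is solvable in $(2r+1)^{(1-\epsilon)\tw}$ time for some $\epsilon>0$ if and only if the $\tw$-SETH fails.
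\item If \crds\ is solvable in $(2r+2)^{(1-\epsilon)\pw}$ time for some $\epsilon>0$, then the $\pw$-SETH fails.
\item If, for some $\epsilon>0$, \rds\ is solvable in $((2-\epsilon)r+1)^\pw$ time or \crds\ in $((2-\epsilon)r+2)^\pw$ time, then SAT is solvable in $2^{k-\Omega(k/\log m)}$ time on path decompositions.
\end{enumerate}
\end{corollary}

Part (b) answers the question of~\cite{BL} for every $0<c<1$. The range cannot be extended to $r=\Omega(n)$, since exhaustive search in each component solves \rds\ in $n^{O(n/r)}$ time. Part (d) concerns the running times in the lower bounds of~\cite{BL}. These save only an $O(1/\log r)$ fraction of the exponent, so the calculation there gives a constant-factor saving in the exponent for SAT only when $r$ is bounded. For unbounded $r$, part (d) still gives a superpolynomial saving when $m=k^{O(1)}$.

At constant width we obtain the exponent up to an additive constant; the algorithm of~\cite{BL} takes $O(n^{p+2})$ time at width $p$.

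\begin{corollary}\label{cor:xp}
There is a constant $C$ such that, under the $\pw$-SETH, for no integer $p>C$ can \rds\ with $r$ in the input be solved in $O(n^{p-C})$ time on planar graphs of cutwidth at most $p$.
\end{corollary}

\subsection{Approach and remaining questions}

As in~\cite{LMS,BL}, a long path stores a number as the offset of its centers modulo $2r+1$, and a dishonest solution can only decrease this number. The gadgets of~\cite{BL} enumerate the values of several paths, which costs a power of $r$ in size. We never enumerate values. Each path is a counter to which a constant may be added, and a conserved sum excludes dishonest decreases. An optional addition can be built in the plane with $O(r)$ vertices.

Counter machines were used to prove hardness for pathwidth by Bodlaender et al.~\cite{BGNS}, and storing control states in counters goes back to Hopcroft and Pansiot~\cite{HP}. Reductions that change width only by an additive logarithm were introduced by Iwata and Yoshida~\cite{IY} for SAT and independent set.

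Three questions remain open. We have no converse to Theorem~\ref{thm:conn}, and its graphs are not planar. For fixed $r$, the $\tw$-SETH gives us only the base $r+1$, so we do not obtain an equivalence for treewidth in that case.

\section{Lower Bound for $r$-dominating Set}\label{sec:ds}

This section proves Theorems~\ref{thm:planar} and~\ref{thm:tree}(a). We first check that the four theorems give the corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Given $\phi$, let $n=m^{C'}$ and apply the relevant reduction with $r=r(n)$. For a large enough constant $C'$, the graph has at most $n$ vertices. Pad it to exactly $n$ vertices: for \rds, add isolated vertices and raise the budget by their number; for \crds, add leaves at the root of Section~\ref{sec:cds}. Now $n$ and $r$ are polynomial in $m$. Part (c) follows at once. So does (a), using Theorem~\ref{thm:converse} and $\pw\le\ctw$. Part (b) follows from Theorem~\ref{thm:tree}, since the logarithms of $r+1$, $2r+1$ and $16r+16$ have ratios tending to $1$. For (d), the two bases are at most $(2r+1)^{1-\eta}$ and $(2r+2)^{1-\eta}$, where $\eta=\Omega(\epsilon/\log m)$.
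\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:xp}]
With $q=2r+1$, Theorem~\ref{thm:planar} gives $\ctw\le k/\log q+C_0(1+\log m/\log q)$ for an integer constant $C_0$. Let $C=2C_0+1$ and $p'=p-2C_0\ge2$. Take the least odd $q\ge\max\{m,2^{k/p'}\}$. Then $\ctw\le p$, and the reduction takes $2^{k/p'}m^{O(1)}$ time. An $O(n^{p'-1})$-time algorithm would decide $\phi$ in $2^{(1-1/p')k}m^{O(1)}$ time.
\end{proof}

\paragraph{Counter programs}
Let $q\ge2$ and $Q=\{0,\dots,q-1\}$. A \emph{program} with $d$ counters is a rooted tree with at most two children per node. Each edge, or \emph{step}, carries a vector $\Delta\in\{-(q-1),\dots,q-1\}^d$. The root carries a start vector in $Q^d$ and each leaf a target vector in $Q^d$. A \emph{run} assigns a vector $x_u\in Q^d$ to each node and a bit $b$ to each step so that, coordinatewise,
\[
x_{\text{root}}\le\text{start},\qquad x_{\text{child}}\le x_{\text{parent}}+b\Delta,\qquad x_{\text{leaf}}\ge\text{target}.
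\]
The run is \emph{exact} if equality holds everywhere.

\begin{lemma}\label{lm:program}
Given $\phi$ with a tree decomposition and $q\ge2$, one can compute in $(m\log q)^{O(1)}$ time a program with $d\ge2$ and $q^d\le2^k(qm)^{O(1)}$ with the following properties. If $\phi$ is satisfiable, there is an exact run. If there is any run, $\phi$ is satisfiable. If the decomposition is a path, so is the program.
\end{lemma}

\begin{proof}
We first build an \emph{automaton}: an acyclic digraph of states in which each transition adds a fixed vector to the counters. The counters start at $0$, and a transition may be used only if all counters stay in $Q$. An automaton can test that a counter is $0$ by adding $q-1$ and then subtracting it.

\emph{Memory.} We store a $(k+1)$-bit number $X$ by its base-$q$ digits in $p=\lceil(k+1)/\log q\rceil$ counters, and use one scratch counter $y$. To halve a digit $x$, for each $i\le\log q$ optionally subtract $2^{i+1}$ from $x$ and add $2^i$ to $y$. Then subtract a guessed bit $e$ from $x$, remember $e$ in the state, and test that $x=0$. This succeeds exactly when the old digit was $2y+e$. In the same way, by powers of two and a zero test, move $y$ back into $x$.

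To divide $X$ by $2$, process the digits from the most significant one, keeping a remainder bit $t$, initially $0$, in the state. Halve the digit, add $\lfloor(tq+e)/2\rfloor$ to it, and replace $t$ by $(tq+e)\bmod2$. The final remainder is the lowest bit of $X$. We can then add $2^k$ if we wish, digit by digit with guessed carries, since only the correct carry keeps a digit in $Q$. Thus we can remove the lowest bit and insert a new highest bit. Doing so $k+1$ times reads and rewrites every bit in turn; call this a \emph{sweep}.

Root the decomposition (at an end, if it is a path) and make it binary. Give each variable one of $k+1$ bit positions so that variables in a common bag have different positions. Assign each clause to a bag containing its variables. For each bag we build a piece of automaton whose exit state is the entry state of the pieces of its children. One sweep guesses the variables that are absent from the parent bag, and one sweep per assigned clause checks that clause. At a leaf, a last sweep resets $X$ to $0$. There are $(m\log q)^{O(1)}$ states and transitions.

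\emph{A conserved sum.} Add a reservoir counter, initially $q-1$. Replace each state $s$ by states $(s,j)$ for $0\le j\le p$. Replace each transition $s\to s'$ with vector $\Delta$ by all transitions $(s,j)\to(s',j')$, where the reservoir changes by $q(j'-j)-\sum_i\Delta_i$. The initial and final states have $j=0$. Every old computation lifts: if the old counters have sum $S$, take $j=\lfloor S/q\rfloor$, and the reservoir holds $q-1-(S\bmod q)$. Along \emph{every} path from the initial state to a final state, the entries of all vectors now add up to $0$. Delete the transitions with an entry of absolute value at least $q$, as they cannot be used.

\emph{Removing the states.} Subdivide each transition, with vector $0$ on its second half, so that the automaton is bipartite. Give the states distinct words $u\in Q^\ell$, where $\ell=O(1+\log m/\log q)$. Add two banks of $2\ell$ counters, one for each side of the bipartition. The vector $\mathrm{code}(s)$ is $(u,(q-1)\mathbf 1-u)$ on the bank of $s$ and zero on the other bank. All codes have the same positive sum, so $\mathrm{code}(s')\le\mathrm{code}(s)$ implies $s'=s$. A transition $s\to s'$ with vector $\Delta$ becomes the step $(\Delta,\mathrm{code}(s')-\mathrm{code}(s))$. Replace each bag by a path listing the steps of its piece in topological order. The start and each target are $(0,\dots,0,q-1)$ followed by the code of the initial state or of that leaf's final state. We have $d=p+2+4\ell$, as required.

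A satisfying assignment gives an exact run, with $b=1$ on the transitions used. Conversely, consider any run along a root-to-leaf path. Suppose the banks are at most $\mathrm{code}(s)$. A step with $b=1$ subtracts the code of its tail, so its tail is $s$, and afterwards the banks are at most the code of its head. By induction and the target condition, the steps with $b=1$ form a path from the initial state to the final state. On the first $p+2$ counters their entries add up to $0$, and the target equals the start. Hence every inequality on these counters is tight, and the path is a valid computation. Each variable is guessed once, in its topmost bag, so these computations together define a satisfying assignment.
\end{proof}

We now turn a path program with $q=2r+1$ into a graph $G$. Let $h=\max\{0,\lfloor(r-2)/4\rfloor\}$ and $w=2h+1$. Then $2w\le r$ if $r\ge2$, $2w\le q$ always, and $q/w=O(1)$. A \emph{window} is an interval in $Q$ of odd size at most $w$. Every interval in $Q$ can be partitioned into $O(1)$ windows.

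\paragraph{Links and sentinels}
A \emph{link} of length $\ell$, $1\le\ell\le r$, is a path with $\ell$ edges between two given vertices. If $\ell\ge2$, we attach to each of its one or two middle vertices a \emph{hanging path} of length $r+1-\lfloor\ell/2\rfloor$, ending in a \emph{sentinel}.

\begin{observation}\label{obs:link}
The sentinels of a link dominate its interior and its hanging paths, and are at distance at least $r+1$ from its ends.
\end{observation}

To \emph{shield} a vertex is to attach to it a path of length $r$ ending in a sentinel. In this section, every sentinel also gets a pendant path of length $r$, whose last vertex is a \emph{guard}. Two other kinds of guard are defined below. The budget $B$ is the total number of guards.

\paragraph{Blocks and wires}
A \emph{block} of size $\ell\le q$ is a path on vertices numbered $0,\dots,\ell-1$, with a guard at distance exactly $r$ from both its ends. For odd $\ell$, the guard ends a path of length $r-(\ell-1)/2$ starting at the middle vertex. For even $\ell$, it ends a path of length $r-\ell/2$ starting at a new vertex adjacent to both middle vertices. A block is \emph{full} if $\ell=q$; its guard is then its middle vertex. A \emph{wire} is a path formed by joining blocks and \emph{gaps}, which are paths without guards, from left to right.

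\paragraph{Taps}
Let $0\le\lambda\le w$ and let $I=[x-\eta,x+\eta]\subseteq[\lambda,q-1]$ be a window. A \emph{tap} with window $I$ and \emph{loss} $\lambda$ connects a full block to a \emph{signal} vertex $\sigma$. It consists of a shielded vertex $c$ and three links at $c$. One has length $r-\eta$ and ends at $\sigma$. The other two, the \emph{legs}, have length $w$ and end at the wire vertices numbered $x-w$ and $x-\lambda+w$, the \emph{feet}. If $r=1$ and $\lambda=0$, we also join $c$ to vertex $x$. A block with a tap always lies between two \emph{plain} blocks, meaning full blocks with no tap of their own, and its numbering extends into them. Taps create no shortcuts along the wire.

For $y\in I$, let $c_y$ be the vertex that lies $w+y-x$ edges from the left foot along the legs.

\begin{observation}\label{obs:tap}
The vertex $c_y$ dominates $\sigma$, and the wire vertices it dominates are exactly those in $[y-r,\,y-\lambda+r]$.
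\end{observation}

\noindent Indeed, $2|y-x|<2w-\lambda$, so the legs give shortest paths from $c_y$ to both feet. For $r\ge2$, the wire vertices between the feet lie with $c_y$ on a cycle of length at most $4w\le2r$. For $r=1$ they are adjacent to $c_y$.

\paragraph{Tolls, gains and crossings}
We use three kinds of wire segment, each with $O(1)$ blocks. Let $1\le\lambda\le w$.
\begin{itemize}[noitemsep]
\item A \emph{$\lambda$-toll} has one signal. Partition $[\lambda,q-1]$ into windows. For each window, take a block with a tap of loss $\lambda$ to that signal.
\item A \emph{$\lambda$-gain} is a $\lambda$-toll, then a block of size $q-\lambda$, then a second $\lambda$-toll with the same signal.
\item A \emph{crossing} has an upper and a lower signal. Partition $Q$ into windows. For each window, \emph{in increasing order}, take a block with two taps of loss $0$, one to each signal.
\end{itemize}

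\paragraph{Assembling the graph}
There are $d$ wires, drawn horizontally and numbered from the top. Let $a$ and $a'$ be the start and target. Wire $i$ begins with a block of size $1$, a gap of $q-1-a_i$ vertices and a plain block. It ends with a plain block, a gap of $a_i'$ vertices and a block of size $1$. In between it has one \emph{cell} for each step, beginning and ending with plain blocks.

Fix a step $\Delta$. Above its cell on wire $i$ we put a \emph{toggle}: two shielded vertices $L_i,R_i$ and a guard linked to both. All links at $L_i$ and $R_i$ have length $r$. For $i<d$ the cell contains two crossings. The upper and lower signals of the left one are linked to $L_i$ and $L_{i+1}$ respectively, and those of the right one to $R_i$ and $R_{i+1}$. Write $(T_i^1,T_i^0)=(L_i,R_i)$ for odd $i$ and $(T_i^1,T_i^0)=(R_i,L_i)$ for even $i$.

Split $|\Delta_i|$ into $O(1)$ parts $\lambda\in[1,w]$. If $\Delta_i<0$, the cell has a $\lambda$-toll for each part, with its signal linked to $T_i^0$. If $\Delta_i>0$, it has a $\lambda$-gain for each part, with its signal linked to $T_i^1$. These segments go to the left of the crossings if they are linked to $L_i$, and to the right otherwise.

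\begin{lemma}\label{lm:complete}
If the program has an exact run, then $G$ has an $r$-dominating set of size $B$.
\end{lemma}

\begin{proof}
Take all sentinels. For a step with bit $b$, take $T_i^b$ for every $i$. Along each wire choose one vertex per block, either on the wire or of the form $c_y$, so that the intervals they dominate are consecutive and disjoint. Say that a block is entered with \emph{value} $y$ if its interval starts at $y-r$. A full block passes its value on unchanged, unless we use a tap, which subtracts its loss. A block of size $q-\lambda$ adds $\lambda$, and a gap subtracts its size. So wire $i$ enters its first cell with value $a_i$, and it can be completed if it leaves its last cell with value $a_i'$.

In a crossing, the toggles dominate one signal. We dominate the other from the block whose window contains the current value. In a toll with $b=0$, the toggle dominates the signal and we use no tap. With $b=1$, the value is at least $\lambda$ and we use one tap. In a gain with $b=1$, the toggle dominates the signal, the value is at most $q-1-\lambda$, and we use no tap. With $b=0$, we use a tap of the first toll if the value is at least $\lambda$, and a tap of the second toll otherwise. Since $2\lambda\le q$, in both cases the short block is entered with value at most $q-1-\lambda$, as it must be.

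Each cell thus changes the value by $b\Delta_i$. All wires, signals and guards are dominated, as are the paths leading to the guards of blocks. The sentinels dominate the rest.
\end{proof}

\begin{lemma}\label{lm:sound}
If $G$ has an $r$-dominating set $D$ of size at most $B$, then the program has a run.
\end{lemma}

\begin{proof}
Every signal is at distance at least $w+r-h=r+h+1$ from the wires and from the guards of blocks and toggles. The signals separate the wires and toggles from each other. Together with Observation~\ref{obs:link} and the absence of shortcuts, this shows that any two guards are more than $2r$ apart. So $D$ consists of exactly one \emph{center} within distance $r$ of each guard.

The center for a sentinel's guard dominates no wire vertex or signal. Any other center is at distance at least $h+1$ from every signal, and links at signals have length at least $r-h$. Such a center therefore cannot reach through a signal to the far end of another link. Hence each wire is dominated only by the centers of its own blocks.

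We assign to each block two of its vertices, $\vin$ and $\vout$, so that its center $s$ dominates only wire vertices in $[\vin-r,\vout+r]$.
\begin{itemize}[noitemsep]
\item If the block is not full, $s$ lies on it or on the path to its guard. Let $\vin=\vout$ be $s$ or a middle vertex, respectively.
\item Suppose $s$ dominates a signal, through a tap with window $I$ and loss $\lambda$. Then either $s=c_y$ for some $y\in I$, or $s$ reaches the wire only through $c=c_x$, in which case put $y=x$. The interval of Observation~\ref{obs:tap} contains the guard of no other block, so the tap belongs to the block of $s$. Let $\vin=y$ and $\vout=y-\lambda$. Note that $s$ dominates no second signal.
\item Otherwise, the wire vertices dominated by $s$ include the guard and are pairwise at most $2r$ apart. They lie in $[y-r,y+r]$ for some $y\in Q$. Let $\vin=\vout=y$.
\end{itemize}
Consider a block of size $\ell$, followed by a gap of size $\ell'\ge0$ and then a block with values $\vin',\vout'$. The wire vertex $r+1$ places after $\vout$, if it exists, must be dominated by a later center. Among later centers, the next one has the leftmost interval. So $\vin'$ lies at most $2r+1$ places after $\vout$, which is trivially true also if that vertex does not exist. In the numberings of the two blocks,
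\begin{equation}\label{eq:wire}
\vin'\le\vout+(q-\ell)-\ell'.
\end{equation}

By~\eqref{eq:wire}, values never increase along a crossing, while its windows do. So the wire dominates at most one of the two signals of a crossing. The center of a toggle dominates a signal only if it is the vertex $L_i$ or $R_i$ linked to it. Therefore $D$ contains one of $L_i,L_{i+1}$ and one of $R_i,R_{i+1}$, for every $i<d$. As each toggle has one center, there is a bit $b$ such that these centers are $T_1^b,\dots,T_d^b$.

Again by~\eqref{eq:wire}, a toll never increases the value. If $b=1$, its signal is dominated from the wire, and it decreases the value by at least $\lambda$. A gain increases the value by at most $\lambda$, and if $b=0$ it does not increase it. So the cell changes the value by at most $b\Delta_i$. Finally, the first plain block has value at most $a_i$ and the last has value at least $a_i'$. The values of the plain blocks between cells thus give a run.
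\end{proof}

\begin{lemma}\label{lm:width}
If the program has $N$ steps, then $G$ is planar, has bounded degree and $O(rdN)$ vertices, and has cutwidth at most $d+O(1)$.
\end{lemma}

The proof is in Appendix~\ref{app:width}. Lemmas~\ref{lm:program}--\ref{lm:width} give Theorem~\ref{thm:planar}.

\paragraph{Forks}
For Theorem~\ref{thm:tree}(a), apply Lemma~\ref{lm:program} with $r+1$ in place of $q$, but keep all the gadgets above, with full blocks of size $2r+1$. Each wire now has the shape of the program's tree. At each node it has a block of size $r+1$. For each child, the last vertex of this block is joined to a gap of $r$ vertices, followed by the cell of that step. The old beginning of the wire precedes the root's block. A leaf's block is followed by a gap of $r$ vertices and the old ending.

A block of size $r+1$ followed by such a gap passes on any value in $[0,r]$ unchanged, so the proof of Lemma~\ref{lm:complete} applies. Guards beyond the gap are at distance at least $2r+1$ from the node's block. Hence the centers in a branch dominate no wire vertex outside that branch, and the proof of Lemma~\ref{lm:sound} applies to each root-to-leaf path. The values of the nodes' blocks lie in $[0,r]$ and form a run. The treewidth is at most $d+O(1)$ (Appendix~\ref{app:width}), which proves Theorem~\ref{thm:tree}(a).

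\section{Lower Bound for Connected $r$-dominating Set}\label{sec:cds}

We now prove Theorem~\ref{thm:conn}. A counter value will be stored at a single vertex, a \emph{portal}, as the side from which the solution approaches it and the distance at which it stops. For large $r$ we give up the smallest distances, which keeps the graph nearly linear in $r$.

Let $g=\lceil r/(20m)\rceil$. If $g=1$, the \emph{states} are, in increasing order,
\[(R,1)<\dots<(R,r)<(L,r)<\dots<(L,1)<(R,0)<(L,0).\]
If $g\ge2$, then $g\le r/(10m)$, and we keep only the states $(\cdot,\delta)$ with $4g\le\delta\le r-1$. Identify the $q$ states, in order, with $Q$, and take the path program of Lemma~\ref{lm:program}. Since $(2r+2)/q=1+O(1/m)$ and $d=O(m)$,
\begin{equation}\label{eq:base}
(2r+2)^d=O(q^d)\le2^k(rm)^{O(1)}.
\end{equation}

\paragraph{Root}
The graph $G$ has a root $\rho$ with a pendant path of length $r$. Links are as before, except that every sentinel is identified with $\rho$ and gets no path or guard of its own. Certain vertices will be \emph{anchors}, each with a weight. The budget $B$ is one more than their total weight.

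\paragraph{Selectors and clauses}
Let $\kappa=0$ if $g=1$ and $\kappa=g$ otherwise, and let $J=\lfloor(r-\kappa)/g\rfloor$. A \emph{selector} has a true \emph{arm} and a false arm, each a path from $\rho$ of length $Jg+\kappa\in(r-g,r]$. The \emph{level} of an arm vertex is its distance from $\rho$ along the arm. The vertex at level $Jg$ is the \emph{tip} and the last vertex is the \emph{end}. For $j=1,\dots,J$ there is a \emph{rung}. It consists of a vertex with links of length $r-g+1$ to the two vertices at level $jg$, and a pendant path of length $g-1$ from this vertex to an anchor of weight $g$. The intended solution takes one arm up to its tip and $\alpha\ge0$ further vertices of it; we call $\alpha$ the \emph{extension}.

If $g=1$, every portal $v$ also has a \emph{portal bit}. Its true tip is $v$, its false tip is a new neighbor of $\rho$, and both have links of length $r$ to an anchor of weight $1$.

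A \emph{clause} on selectors and portal bits is represented by a vertex with links of length $r$ to the tips of its literals. Every selector and portal bit $X$ gets the clause $X\vee\neg X$.

\paragraph{Offers and demands}
Let a selector have intended extension $\alpha\in[0,e]$, where $e<g$. It may be attached to a portal $v$ in one of two ways.
\begin{itemize}[noitemsep]
\item To \emph{offer} distance $\delta_0-\alpha$, link its true end to $v$ with length $\delta_0-\kappa$.
\item To \emph{demand} distance $\delta_0+\alpha$, add a path of \emph{demand vertices} $s_0,\dots,s_e$. Link $v$ to $s_0$ with length $r-\delta_0-e$, and the false tip to $s_e$ with length $r-e$. If $e\ge1$, also link the true end to $s_e$ with length $r-g+1$. A demand for distance $r$ occurs only if $g=1$ and needs no gadget, as $v$ must be dominated anyway.
\end{itemize}

\begin{observation}\label{obs:demand}
The false tip dominates all the demand vertices. Without passing through $v$, the true arm with extension $\alpha$ dominates exactly those $s_i$ with $i>e-\alpha$. A set $D$ dominates $s_0,\dots,s_{e-\alpha}$ through $v$ if and only if $\dist(v,D)\le\delta_0+\alpha$.
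\end{observation}

A selector \emph{writes} the state $(L,\delta)$, $\delta\ge1$, by offering $\delta$, and \emph{reads} it by demanding $\delta$. For $(R,\delta)$ the roles are exchanged. For $(L,0)$ the writer offers $1$, and for $(R,0)$ the reader offers $1$; these two states have no demands. When $g=1$, we add clauses saying that a true writer sets the portal bit to true if $\delta=0$ and to false otherwise, and that a true reader with $\delta=0$ requires the bit to be true.

\paragraph{Branches}
There is a portal for each counter and each node of the program, and a selector for the bit of each step. Fix a step $\Delta$ and a counter $i$. For each $b\in\{0,1\}$, partition $\{x\in Q:x+b\Delta_i\in Q\}$ into $O(r/g)$ intervals $[x,x+e]$ with $e<g$, so that neither an interval nor its shift by $b\Delta_i$ mixes $L$-states with $R$-states.

Each interval gives a \emph{branch} with two selectors. Its \emph{reader}, with extension $\alpha$, reads $x+e-\alpha$ at the portal before the step. Its \emph{writer}, with extension $\alpha'$, writes $x+b\Delta_i+\alpha'$ at the portal after the step. By the order of the states, offered distances decrease with the extension and demanded distances increase, as the gadgets require. If $e\ge1$, add a path of \emph{balance anchors} $z_1,\dots,z_e$, each of weight $1$. Link $z_1$ to both ends of the reader and $z_e$ to both ends of the writer, with length $r-g+1$. Either arm of the reader, with extension $\alpha$, dominates the first $\alpha$ balance anchors; the writer likewise dominates the last $\alpha'$.

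Add clauses saying that the reader and writer of a branch are equal, and that if they are true then the step's bit is $b$. Also require exactly one branch of this step and counter to be true, using a chain of selectors for the partial sums. Finally, the first portals get writers for the start values and the last portals get readers for the target values. These have $e=0$ and are forced to be true by unit clauses.

\begin{observation}\label{obs:far}
The root is at distance at least $r+\omega$ from an anchor of weight $\omega$, and more than $r$ from portals, clause vertices and demand vertices. If $g\ge2$, every link at an arm has length at least $3g$. An arm has at most one offer link, of length at least $g$, and its other links are longer than $r-g$. So no path of length at most $r$ traverses two links at the same arm.
\end{observation}

\begin{lemma}\label{lm:ccomplete}
If the program has an exact run, then $G$ has a connected $r$-dominating set of size $B$.
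\end{lemma}

\begin{proof}
The run determines truth values satisfying all clauses. Take $\rho$, the chosen arm of each selector up to its tip, and the chosen tip of each portal bit. In a true branch, take the extensions that read and write the values of the run; they satisfy $\alpha+\alpha'=e$. In a false branch, take $\alpha=e$ and $\alpha'=0$. This gives $B$ vertices. A portal is taken only in a state with $\delta=0$, and then a chosen tip is adjacent to it, so the set is connected.

The root dominates its pendant path and its neighbors, all arms, and the interiors and hanging paths of all links. The chosen arms and tips dominate the remaining vertices of the rungs, the anchors and the clause vertices. Each portal is dominated by an offer, and the demand vertices are dominated by Observation~\ref{obs:demand}.
\end{proof}

For the converse we first show that a small solution has essentially the intended form.

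\begin{lemma}\label{lm:structure}
Let $D$ be a connected $r$-dominating set of size at most $B$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Each selector and portal bit has exactly one tip in $D$, and these truth values satisfy all clauses.
\item For a false selector, $D-\rho$ misses the true arm. For a true selector, $D$ has no vertex above level $(J-1)g$ on the false arm.
\item The vertices of $D$ above a tip form a path starting next to it. These extensions satisfy $\alpha+\alpha'\le e$ in each branch, and are $0$ for all other selectors.
\item Only arm vertices other than $\rho$, and tips of portal bits, can be vertices of $D$ that dominate a portal, clause vertex or demand vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The pendant path forces $\rho\in D$. Fix a spanning tree of $G[D]$ rooted at $\rho$. For an anchor $z$ of weight $\omega$, let $y_z$ be a vertex of least depth among those of $D$ that dominate $z$. Its parent does not dominate $z$, so $\dist(y_z,z)=r$. Let $P_z$ consist of $y_z$ and its $\omega-1$ nearest ancestors. By Observation~\ref{obs:far}, $P_z$ has $\omega$ vertices and avoids $\rho$.

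It may be that $y_z$ lies on a hanging path of the rung, portal bit or balance path containing $z$. Then all of $P_z$ lies on that hanging path. Otherwise, $y_z$ is a vertex at level $jg$ (for rung $j$), a tip (for a portal bit), or within distance $g-1$ of an end of the branch (for a balance anchor).

We claim that the sets $P_z$ are disjoint. For $g=1$ this is clear from the list, as there are no balance anchors. Let $g\ge2$. No vertex is at distance exactly $r$ from two anchors of one balance path, since any other route between $z_1$ and $z_e$ is longer than $2r$. Vertices of level at least $g$ on different arms are at least $2g$ apart, and are at least $g$ away from all hanging paths. So a vertex $u\in P_z\cap P_{z'}$ must lie on an arm strictly between levels $jg$ and $(j+1)g$, where $z$ belongs to rung $j$, and $z'$ belongs to rung $j+1$ or is a balance anchor. The vertex $u$ has degree $2$, and its lower neighbor is its child. In the first case its upper neighbor is a child too. In the second case $u=y_{z'}$ and its upper neighbor dominates $z'$. Either way $u$ has no parent, a contradiction. The budget now gives
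\[D=\{\rho\}\cup\bigcup_zP_z.\]

Next, $D$ contains no interior vertex of a link. For $g=1$ this follows from the list. For $g\ge2$, on each link at an arm, the vertex $g$ edges from the arm is not in $D$, and the hanging paths attach beyond it. By connectivity, $D$ meets each arm in an initial segment, on which parents point toward $\rho$. So a set $P_z$ for rung $j$ that is not on a hanging path occupies levels $(j-1)g+1,\dots,jg$ of one arm. For a balance anchor, $y_z$ cannot lie on a link at an end, because that end would be an ancestor dominating $z$. This proves the assertion. It also proves (iii), since the vertices of $D$ above the tips are the vertices $y_z$ of distinct balance anchors of the branch.

It follows that $D$ meets a hanging path in at most $g$ vertices next to $\rho$. These are at distance at least $r+1-g$ from the ends of its link. For rung and balance links, Observation~\ref{obs:far} shows that they dominate no portal, clause vertex or demand vertex. For the links at the anchor of a portal bit, they dominate no clause vertex. So clause vertices are dominated only by tips, and the clause $X\vee\neg X$ puts a tip of each $X$ in $D$. A tip in $D$ must be $y_z$ for the last rung or for the portal bit, so it is unique. This gives (i). It also shows that $D-\rho$ misses the hanging paths of portal bits, which completes (iv).

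For (ii), $D$ meets every false arm in an initial segment. This holds for $g=1$ as well, since false arms have no offer links. If the selector is false, the vertices at levels $g,2g,\dots,Jg$ of the false arm are therefore the vertices $y_z$ of all its rungs, and nothing remains for the true arm. If it is true, the set $P_z$ of the last rung lies on the true arm, so $D$ stops at level at most $(J-1)g$ on the false arm.
\end{proof}

\begin{lemma}\label{lm:csound}
If $G$ has a connected $r$-dominating set $D$ of size at most $B$, then the program has a run.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:structure}(i), each portal $v$ has one true writer and one true reader. By (iii), their extensions specify a written state $x$ and a read state $y$. By (ii), (iv) and Observation~\ref{obs:far}, a vertex of $D-v$ is within distance $r$ of $v$ only through the offer of one of these two selectors, and is then no closer than the offered distance. For the same reasons, the vertex $s_{e-\alpha}$ of a true selector's demand must be dominated through $v$. So $\dist(v,D)$ is at most the demanded distance.

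We claim that $y\le x$. If $y$ has $\delta=0$, then $v\in D$, so $x$ has $\delta=0$ too. The only such case with $y>x$ is $x=(R,0)$ and $y=(L,0)$. But then neither side makes an offer, and $v$ is isolated in $G[D]$. If only $x$ has $\delta=0$, then $y<x$. In the remaining cases $v\notin D$. If $x=(R,\delta)$, the writer's demand must be met by the reader, so $y=(R,\delta')$ with $\delta'\le\delta$. If $x=(L,\delta)$, then either $y$ is an $R$-state, or $y=(L,\delta')$ and the reader's demand gives $\delta\le\delta'$. The claim follows.

In a true branch, $\alpha+\alpha'\le e$ says that the written value is at most the read value plus $b\Delta_i$. The clauses make $b$ the same for all counters of a step. Hence the written values form a run.
\end{proof}

\begin{lemma}\label{lm:cwidth}
If the program has $N$ steps, then $G$ has size $O(rm^2dN)$ and pathwidth at most $d+O(1)$.
\end{lemma}

The proof is in Appendix~\ref{app:width}. With~\eqref{eq:base} and Lemmas~\ref{lm:program}, \ref{lm:ccomplete} and~\ref{lm:csound}, it gives Theorem~\ref{thm:conn}.

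\appendix

\section{Notation}\label{app:notation}

Logarithms are to base $2$. The length of a path is its number of edges. A vertex \emph{dominates} the vertices within distance $r$ of it. In an $n$-vertex instance we assume $r\le n$.

A tree decomposition of a graph is a tree of vertex sets, called bags, such that each edge lies in a bag and the bags containing any one vertex form a nonempty subtree. Its width is the largest bag size minus one. It is a path decomposition if the tree is a path. A decomposition of a formula is one of its primal graph, in which variables are adjacent if they share a clause. The cutwidth of a layout (a vertex order) is the largest number of edges leaving a prefix. A layout of cutwidth $\ctw$ yields a path decomposition of width at most $\ctw$. In running times, $k$, $\tw$, $\pw$ and $\ctw$ refer to a decomposition or layout supplied with the input.

\section{Solving $r$-dominating Set with SAT}\label{app:alg}

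We use the distance labels of~\cite{BL}. A set $D$ is $r$-dominating if and only if $D=f^{-1}(0)$ for some $f:V\to\{0,\dots,r\}$ such that every vertex with a positive label has a neighbor with a smaller label. A \emph{flag} records that such a neighbor has been seen. Label $0$ needs no flag, so a vertex has $q=2r+1$ states.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Process the path decomposition nondeterministically. When a vertex appears, guess its label and count it if the label is $0$. For each edge, update the flags of its ends in a bag containing both. When a vertex with a positive label disappears, check its flag. At the end, compare the count with the budget.

Store the states of the current bag as the base-$q$ digits of one number $X<q^{\pw+1}$, written with $K=\lceil(\pw+1)\log q\rceil$ bits. Long division replaces $X$ by $\lfloor X/q\rfloor$ in place and leaves the lowest digit in an auxiliary register. Long addition then adds $yq^{\pw}$ for a digit $y$ held in a register. Repeating this $\pw+1$ times reads and rewrites every digit. The whole procedure is thus a fixed sequence of $n^{O(1)}$ operations, each involving at most one bit of $X$, at a predetermined position, and $O(\log n)$ auxiliary bits.

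We finish with a Cook--Levin encoding, as in~\cite{IY}. For each operation, introduce fresh variables for the new values of that bit and of all auxiliary bits, and express the operation by $2^{O(\log n)}$ clauses. Unit clauses set the initial values. The bag of an operation contains its fresh variables and the variables for the current values of all bits. These bags form a path decomposition of width $K+O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}(b)]
Use a nice tree decomposition with nodes that introduce edges. Give each vertex $\lceil\log(r+1)\rceil$ variables for its label. Give each node a flag for each vertex of its bag, and an $O(\log n)$-bit count of the vertices with label $0$ forgotten at or below it. At a join, flags are combined by disjunction and counts are added. The other updates and checks are as above, with a vertex counted when it is forgotten. Each constraint involves $O(\log n)$ variables and so needs $n^{O(1)}$ clauses. The new bag of a node contains the labels, flags and counts of the node and its children. That is at most $\tw+1$ labels and $3(\tw+1)$ flags, so $k\le(\tw+1)(\log(r+1)+4)+O(\log n)$.
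\end{proof}

\section{Width of the Constructed Graphs}\label{app:width}

\begin{proof}[Proof of Lemma~\ref{lm:width}]
Draw the taps to lower signals below their wire and all other taps above it. Feet lie at most $w$ places outside their block, and $2w<q$. So the plain blocks keep the spans of taps on the same side disjoint. Each signal and its taps form a fan over an interval of the wire, and on each side these intervals are disjoint. In the strip containing a toggle, the fans linked to $L_i$ lie to the left of those linked to $R_i$, on both bounding wires. So the toggle and its links can be drawn without crossings. What remains are pendant paths, triangles on wire edges and, for $r=1$, an edge inside the cycle of a tap. Hence $G$ is planar.

Group each cell with its taps, its signals, the toggle above it and their links. Treat the beginning and ending of each wire as further groups. Each group is a subdivision of a graph with $O(1)$ edges and has $O(r)$ vertices. It has a layout of cutwidth $O(1)$: list the vertices of that graph and then the interior of each subdivided edge in order. Concatenate these layouts step by step, and within a step wire by wire. Consecutive groups on a wire are joined by one edge, consecutive groups of a step by $O(1)$ edges, and there are no other edges between groups. So the degree is bounded and every cut has at most $d+O(1)$ edges.
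\end{proof}

For the construction with forks, give each node of the program a bag with the last vertices of its $d$ blocks. For each step, pass from the parent's bag to the child's bag one wire at a time, as above. This needs $O(1)$ further vertices per bag, so the treewidth is at most $d+O(1)$.

\begin{proof}[Proof of Lemma~\ref{lm:cwidth}]
We have $J\le r/g\le20m$. For each step and counter there are $O(m)$ selectors and clauses, each with $O(m)$ links of size $O(r)$. This gives the size bound.

Put $\rho$ in every bag. Without $\rho$, a selector is a subdivided ladder with pendant paths, and has constant pathwidth. Group each branch with its offers, demands, balance path, partial-sum selector and clauses. Deleting the $O(1)$ tips, ends and portals involved leaves only pieces of constant pathwidth, so the group has constant pathwidth. It meets the rest of $G-\rho$ only in $O(1)$ vertices: its two portals and the tips of the step's bit, of the later portal's bit, and of the neighboring partial-sum selectors. Readers use only the true tip of the earlier portal's bit, which is the portal itself.

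Process the steps in order, keeping the tips of the current step's bit and the latest portal of each counter in the bag. For each counter, add the next portal and its bit, go through the groups in order, and then retain only that portal. The gadgets at the first and last portals are handled in the same way. Every bag has at most $d+O(1)$ vertices.
\end{proof}

\end{document}
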